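# CONTROLLING TRANSFINITE SEQUENCES

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We determine the complexity of reactive synthesis when time is an ordinal, so that a system and its controller both go on acting after Zeno accumulation points. For every infinite ordinal $\alpha$, countable or not, games of length $\alpha$ specified in temporal logic with Until and Since are determined, and finding the winner is 2EXPTIME-complete, exactly as for $\alpha=\omega$. The main tool is a determinization of automata on countable ordinals with a single exponential blow-up and polynomially many priorities. We then reduce games of prescribed transfinite length to ordinary finite parity games. As an application, we solve the control problem for partially observed plants over every countable ordinal, in time exponential in the plant and doubly exponential in the specification.

## 1. Introduction

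**Control of Zeno systems.** A ball that bounces infinitely often, comes to rest and is picked up again performs a sequence of actions longer than $\omega$. Demri and Nowak [10] describe such systems by ordinal automata and specify them by temporal formulae over words of length $\omega^k$. They settle the complexity of satisfiability and model checking. Their goal, however, is control, and they name controller synthesis as the first task that remains. Their controllers are slow: they intervene once every $\omega^{k-1}$ steps. Cachat [5] solved the problem for these controllers by summarizing what happens between two interventions, which leaves a game of length $\omega$.

**Beyond $\omega$-games.** The general question is Church's problem over an ordinal $\alpha$, in which the controller may react at each of the $\alpha$ steps. Rabinovich [18] extended the determinacy and decidability parts of the Büchi–Landweber theorem [4] to all countable ordinals. His procedure works with sets of sets of monadic types, and no elementary bound for temporal specifications is derived from it.

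Over $\omega$, the optimal doubly exponential bound [17, 20] rests on Safra's single exponential determinization [21] and on finite games. As far as we know, both ingredients have been missing beyond $\omega$. The known determinizations of ordinal automata are at least doubly exponential (see the discussion in [6]), and the known graph games on ordinals [8, 9] do not prescribe the length of a play.

**Our contribution.** We supply both ingredients.

- Every ordinal automaton has a deterministic equivalent over countable words, with exponentially many states and polynomially many priorities (Theorem 2). The size of the input automaton includes its list of limit transitions. In particular, complementation costs a single exponential.
- For every ordinal $\alpha\geq\omega$, temporal games of length $\alpha$ are determined in ZFC, and finding the winner is 2EXPTIME-complete (Theorem 1). One algorithm serves for all $\alpha$.
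- Once $\gamma$ exceeds a threshold exponential in the formula, the winner for the length $\omega^\gamma$ depends only on whether this length has countable cofinality. An exponential threshold is necessary (Proposition 1). By contrast, a satisfiable formula $\phi$ has a model of length below $\omega^{|\phi|+2}$ [11].
- Over countable ordinals, the doubly exponential bound survives the addition of a plant with hidden actions (Theorem 4).

**Related work.** Büchi determinized automata on countable ordinals in [3]. Bedon and Carton [1] gave an algebraic proof, and our abstractions are essentially their finite $\omega_1$-semigroups. It is classical that an infinite product which stays in one $\mathcal J$-class is determined by the $\mathcal R$-class of its first factor. See [16], and see [7, 2] for the use of such facts in determinization over $\omega$.

Our size bound relies on Jecker's theorem [13] that chains of idempotent Boolean matrices have polynomial length. Gimbert, Mascle and Totzke [12] cut finite words into blocks according to the same parameter in order to build shallow factorization trees. The new point here is that one register for each element of such a chain suffices to pass all limit ordinals deterministically.

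Cristau and Horn [8, 9] study reachability games with limit transitions. They prove positional determinacy when these transitions are governed by priorities. Lemma 7 below is a variant of their result, and the idea of letting a player jump to the target of a limit transition comes from their work. Our treatment of finite sums of ordinals follows [18].

We take the translation from formulae to nondeterministic automata from Demri and Rabinovich [11]. Larson and Shelah [15] exhibit a monadic second-order game of length $\omega_1$ whose determinacy is independent of ZFC. So our determinacy theorem cannot be extended in ZFC from temporal logic to monadic second-order logic.

**Plan of the paper.** Sect. 2 defines the games and states the main theorem. Sect. 3 is devoted to determinization. Sect. 4 solves the games and proves the lower bounds. Sect. 5 treats plants under partial observation, and Sect. 6 lists open questions. The longer proofs are in the appendices.

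## 2. Temporal Games on Transfinite Sequences

*2.1. Ordinals and Words*

A *word* over a finite alphabet $\Sigma$ is a map $u:\alpha\to\Sigma$, where the ordinal $\alpha=|u|$ is its length. We write $u[\beta,\gamma)$ for the factor on the interval $[\beta,\gamma)$. Limit ordinals are nonzero. When a limit $\lambda$ is understood, *late* means "at all sufficiently large positions below $\lambda$".

Every $\alpha\geq1$ has a Cantor normal form $\omega^{\gamma_1}\times n_1+\cdots+\omega^{\gamma_p}\times n_p$. The *code* of $\alpha$ lists the following data for each term:

- the coefficient $n_i$, in binary;
- the exponent $\gamma_i$, in binary, if it is finite;
- if $\gamma_i$ is infinite, one bit telling whether $\omega^{\gamma_i}$ has countable cofinality.

Thus every ordinal has a finite code.

*2.2. Temporal Logic*

Formulae are built from atomic propositions with Boolean connectives and the strict operators $\mathtt U$ and $\mathtt S$. For a nonempty word $u$ over $2^{\mathrm{AP}}$ and $\beta<|u|$:

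- $u,\beta\models\psi_1\mathtt U\psi_2$ iff $\psi_2$ holds at some $\gamma>\beta$ and $\psi_1$ holds throughout $(\beta,\gamma)$;
- $u,\beta\models\psi_1\mathtt S\psi_2$ iff $\psi_2$ holds at some $\gamma<\beta$ and $\psi_1$ holds throughout $(\gamma,\beta)$.

The word $u$ is a *model* of $\phi$ if $u,0\models\phi$. The size $|\phi|$ is the number of distinct subformulae. Over ordinals, this logic is as expressive as first-order logic [14]. We use the abbreviations
$$\mathtt X\psi=\bot\mathtt U\psi,\quad \mathtt F\psi=\psi\vee(\top\mathtt U\psi),\quad \mathtt G\psi=\neg\mathtt F\neg\psi,\quad \mathtt L\psi=(\top\mathtt S\top)\wedge\neg((\neg\psi)\mathtt S\top).$$
The formula $\mathtt L\psi$ holds exactly at the limit positions below which $\psi$ holds cofinally.

*2.3. Realizability*

Let $\Sigma=\Sigma_E\times\Sigma_C$ and let $L$ be a class of words. The game $\mathcal G(\alpha,L)$ has $\alpha$ steps. At each step Environment chooses a letter of $\Sigma_E$, and then Controller chooses a letter of $\Sigma_C$. Both players see the whole history. Controller wins if the resulting word is in $L$.

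Given a partition $\mathrm{AP}_E\uplus\mathrm{AP}_C$ of the propositions of $\phi$, we write $\mathcal G(\alpha,\phi)$ for the game in which $\Sigma_E=2^{\mathrm{AP}_E}$, $\Sigma_C=2^{\mathrm{AP}_C}$ and $L$ is the class of models of $\phi$.

*Realizability problem over $\alpha$:*

**input:** a formula $\phi$ and a partition of its propositions.

**question:** does Controller have a winning strategy in $\mathcal G(\alpha,\phi)$?

**Theorem 1**

**(I)** *For every ordinal $\alpha\geq1$ and every formula $\phi$, the game $\mathcal G(\alpha,\phi)$ is determined.*

**(II)** *The winner can be computed from $\phi$ and the code of $\alpha$ in time $2^{\mathcal O(\ell)}\cdot2^{2^{\mathcal O(|\phi|)}}$, where $\ell$ is the length of the code. For every fixed $\alpha\geq\omega$, realizability over $\alpha$ is* 2EXPTIME*-complete.*

**(III)** *There is $c=2^{\mathcal O(|\phi|)}$ such that, for $\gamma>c$, the winner of $\mathcal G(\omega^\gamma,\phi)$ depends only on $\phi$ and on whether $\omega^\gamma$ has countable cofinality.*

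**(IV)** *For fixed $\alpha=\omega^\gamma$, the winner has a strategy computed by a deterministic ordinal automaton with $2^{2^{\mathcal O(|\phi|)}}$ states. If $\gamma$ is infinite and $\alpha$ has countable cofinality, this automaton also reads a signal that ticks along an arbitrary cofinal $\omega$-sequence.*

The ticks in (IV) cannot be dispensed with (see Sect. 5.2).

## 3. Deterministic Automata-based Approach

*3.1. Ordinal Automata*

We let limit transitions refer to colours. The automata of [10] are the special case in which each state is its own colour.

**Definition 1 (Ordinal Automaton)** *An ordinal automaton $\mathcal A$ consists of finite sets $Q$ (states), $\Sigma$ (letters) and $B\neq\emptyset$ (colours), together with:*

- *a colouring $col:Q\to2^B$;*
- *one-step transitions $\delta\subseteq Q\times\Sigma\times Q$ and limit transitions $E\subseteq2^B\times Q$;*
- *sets $I,F\subseteq Q$ of initial and final states.*

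*Its size is $|\mathcal A|=|Q|+|\Sigma|+|B|+|\delta|+|E|$.*

A *path* on $u$ is a map $r:|u|+1\to Q$ with two properties. For every $\beta<|u|$, we have $\langle r(\beta),u(\beta),r(\beta+1)\rangle\in\delta$. For every limit $\lambda\leq|u|$, we have $\langle P,r(\lambda)\rangle\in E$, where $P$ is the set of colours that occur cofinally below $\lambda$. The language $\mathrm L(\mathcal A)$ consists of the nonempty *countable* words that have a path from $I$ to $F$.

**Lemma 1 ([11, Sect. 2])** *From a formula $\phi$ one can build, in time $2^{\mathcal O(|\phi|)}$, an ordinal automaton whose language is the set of countable models of $\phi$.*

In [11], states are sets of subformulae, and limit transitions depend on the subformulae that belong to all late states. To obtain our format, colour each state by the subformulae it omits, and add a final state to be entered at the end of the word.

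*3.2. Forecast Automata*

In our deterministic automata, every state announces where the run will be at a limit, should the priority of that state prevail.

**Definition 2 (Forecast Automaton)** *A forecast automaton has a finite set $Q$ of states, an initial state $q_0$, a transition function $\delta:Q\times\Sigma\to Q$, priorities $pr:Q\to\{0,\ldots,D\}$ and forecasts $fc:Q\to Q$, subject to two conditions.*

**(F1)** *For every $q$, either $pr(fc(q))>pr(q)$ or $fc(q)=q$. In the second case $q$ is called idle.*

**(F2)** *Every countable word $u$ has a run. This is a map $r:|u|+1\to Q$ with $r(0)=q_0$ and $r(\beta+1)=\delta(r(\beta),u(\beta))$, such that for every limit $\lambda\leq|u|$, all late states of dominant priority have forecast $r(\lambda)$. The dominant priority at $\lambda$ is the largest one that occurs cofinally below $\lambda$.*

The run is unique, and $r(\lambda)$ is a function of the set of states that occur cofinally below $\lambda$. Once final states are chosen, a forecast automaton is therefore a deterministic ordinal automaton with a short description of its limit transitions. It is complemented by exchanging final and non-final states.

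**Theorem 2** *From an ordinal automaton $\mathcal A$ one can build, in time $2^{|\mathcal A|^{\mathcal O(1)}}$, a forecast automaton that recognizes $\mathrm L(\mathcal A)$ and has $2^{|\mathcal A|^{\mathcal O(1)}}$ states and $|\mathcal A|^{\mathcal O(1)}$ priorities.*

An exponential blow-up is unavoidable already on finite words. Theorem 2 follows from Lemmas 2 and 4 below.

*3.3. Abstractions*

**Definition 3 (Abstraction)** *An abstraction is a map $h$ from the nonempty countable words onto a finite semigroup $S$, together with an operation $e\mapsto e^\omega$ on the idempotents of $S$, such that:*

- *$h(uv)=h(u)h(v)$;*
- *$h(u_0u_1u_2\cdots)=e^\omega$ whenever all the $u_i$ have the same idempotent value $e$.*

We give the empty word the value $1$, a new identity element, and put $S^1=S\cup\{1\}$. Algorithms receive an abstraction as the tables of its two operations and the values of the letters.

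By Ramsey's theorem, every countable word $u$ of limit length has a cofinal sequence $\gamma_0<\gamma_1<\cdots$ such that all the factors $u[\gamma_m,\gamma_n)$ with $m<n$ have the same idempotent value. By induction on length, the set of values is thus the closure of $h(\Sigma)$ under the two operations. So surjectivity is obtained by computing this closure.

For idempotents $e,f$, write $e>f$ if $e\neq f$ and $efe=f$. This is a strict partial order. The *height* of $h$ is the largest number of elements in a chain $e_1>\cdots>e_j$ in $S$.

**Lemma 2** *From $\mathcal A$ one can compute, in time $2^{|\mathcal A|^{\mathcal O(1)}}$, an abstraction $h$ of height $|\mathcal A|^{\mathcal O(1)}$ with $|S|\leq2^{|\mathcal A|^{\mathcal O(1)}}$, and a set $W\subseteq S$ such that $\mathrm L(\mathcal A)=h^{-1}(W)$.*

The proof is in Appendix A.

*3.4. Predicting Limits*

Fix an abstraction of height $d$. We use Green's preorders: $s\leq_{\mathcal J}t$, $s\leq_{\mathcal R}t$ and $s\leq_{\mathcal L}t$ mean that $s$ belongs to $S^1tS^1$, $tS^1$ and $S^1t$ respectively. The associated equivalences are $\mathcal J$, $\mathcal R$ and $\mathcal L$.

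The *depth* $dp(s)$ is the largest $j$ for which there is a chain of idempotents $e_1>\cdots>e_j$ with $s\leq_{\mathcal J}e_j$. It is $0$ if there is no such chain, and we set $dp(1)=0$. The depth of a word is the depth of its value. Depths are at most $d$, and a word is at least as deep as each of its factors.

For $t\in S$, choose an idempotent $e$ with $e\mathrel{\mathcal R}t$ and put $t^\infty=e^\omega$. If there is no such idempotent, put $t^\infty=t$. The next lemma says that any late factor which is deep enough determines the value of the whole remaining word.

**Lemma 3** *Let $u$ be a countable word of limit length $\lambda$ whose proper prefixes all have depth at most $j$. Then there is $\beta_0<\lambda$ with the following property. If $\beta_0\leq\beta<\beta'<\lambda$ and $t=h(u[\beta,\beta'))$ has depth at least $j$, then $h(u[\beta,\lambda))=t^\infty$.*

The proof is in Appendix B.

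*3.5. Automaton Construction*

The automaton $\mathcal D_h$ works like a counter with carries. It has registers $x_0,\ldots,x_d$. Register $j$ multiplies together the blocks it receives, each of depth at least $j$. When its content becomes deeper than $j$, it passes that content to register $j+1$. At a limit, Lemma 3 applies to the highest register that was active cofinally often.

A state is a triple $\langle\bar x,p,v\rangle$ with $\bar x\in(S^1)^{d+1}$, priority $p\in\{0,\ldots,2d+1\}$ and prediction $v\in S^1$. Its *level* is $\lfloor p/2\rfloor$, and its *value* is $val=x_d\cdots x_1x_0$. For $t\in S$, define
$$add(\bar x,j,t)=\begin{cases}\langle\bar x[x_j:=x_jt],\ 2j,\ x_jt^\infty\rangle&\text{if }dp(x_jt)\leq j,\\ add(\bar x[x_j:=1],\ j+1,\ x_jt)&\text{otherwise.}\end{cases}$$
In the products on the right, $x_j$ is the old content of the register. The recursion ends because depths are at most $d$.

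- The initial state is $q_0=\langle(1,\ldots,1),0,1\rangle$.
- The transitions are $\delta(\langle\bar x,p,v\rangle,a)=add(\bar x,0,h(a))$.
- For a state of level $j$, let $\bar x'$ be $\bar x$ with $x_0,\ldots,x_j$ reset to $1$. Then
$$fc(\langle\bar x,p,v\rangle)=\begin{cases}\langle\bar x'[x_j:=v],\ 2j+1,\ v\rangle&\text{if }dp(v)\leq j,\\ add(\bar x',\ j+1,\ v)&\text{otherwise.}\end{cases}$$

We keep only the states generated from $q_0$ by $\delta$ and $fc$.

**Lemma 4** *$\mathcal D_h$ is a forecast automaton with at most $(2d+2)(|S|+1)^{d+2}$ states. Its run on a countable word $u$ ends in a state of value $h(u)$.*

The proof is in Appendix C.

*3.6. Uncountable Words*

Being a run is a first-order property, so the Löwenheim–Skolem theorem removes the restriction to countable words.

**Lemma 5**

**(I)** *In a forecast automaton, every word has a run.*

**(II)** *Label the ordinal $|u|+1$ with the letters of $u$ and with the runs on $u$ of finitely many fixed forecast automata. A first-order sentence that holds in this structure for every countable $u$ holds in it for every $u$.*

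**(III)** *For arbitrary $u$, define $h(u)$ as the value of the last state of the run of $\mathcal D_h$ on $u$. Then $h(uv)=h(u)h(v)$ for all words $u$ and $v$.*

The proof is in Appendix D. From now on, abstractions are extended to all words in this way. By (II), if $h^{-1}(W)$ and a formula $\phi$ agree on countable words, they agree on all words.

## 4. Computational Complexity

*4.1. 2EXPTIME-hardness*

**Lemma 6** *For every $\alpha\geq\omega$, realizability over $\alpha$ is* 2EXPTIME*-hard.*

**Proof.** The problem is hard over $\omega$ for formulae without $\mathtt S$ [20]. In such a formula, replace each $\psi_1\mathtt U\psi_2$ by $(\psi_1\wedge\neg\mathtt L\top)\mathtt U(\psi_2\wedge\neg\mathtt L\top)$. A word of length $\alpha$ satisfies the new formula iff its first $\omega$ letters satisfy the old one. So the two games have the same winner. $\square$

*4.2. From Forecast Automata to Parity Games*

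We first consider plays with no prescribed end. Take a forecast automaton over $\Sigma_E\times\Sigma_C$ with priorities at most $D$, and a set $F$ of states. The states in $F$ are *good for Controller*, and the others are *good for Environment*.

**Lemma 7** *By solving one finite parity game with $\mathcal O(|Q||\Sigma|)$ vertices and $2D+2$ ranks, one obtains a player $A$ and a strategy for $A$ with the following properties. Its moves depend only on the current state and, for Controller, on the letter just chosen by Environment. The run $r$ on any play $u$ consistent with it, of any length, satisfies:*

**(a)** *if $\beta+\omega^{D+1}\leq|u|$, then $r(\xi)$ is good for $A$ for some $\xi\in(\beta,\beta+\omega^{D+1}]$;*

**(b)** *if $\lambda\leq|u|$ has uncountable cofinality, then $r(\lambda)$ is good for $A$.*

The proof is in Appendix E. Recall that finite parity games are positionally determined, and that a game with $n$ vertices and $k$ ranks is solved in time $n^{\mathcal O(k)}$ [22].

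*4.3. Imposing the Length*

To end a play, we freeze its value at a moment chosen by a second, small abstraction.

**Definition 4 (Referee)** *A referee is an abstraction $g$ onto a semigroup $T$ with a zero, written $stop$, such that a product of nonzero elements is nonzero. A word $u$ is stopped if $g(u)=stop$. For an abstraction $h$, put $h^g(u)=\langle h(u'),g(u)\rangle$, where $u'$ is the shortest stopped prefix of $u$, or $u$ itself if there is none.*

**Lemma 8** *If $h$ has height $d$, then $h^g$ is an abstraction with at most $|S||T|$ values and height at most $d+|T|$. Its values $\langle s,stop\rangle$ are left zeros.*

The proof is in Appendix F. We use two referees.

*The clock $g_k$.* It maps $u$ to $stop$ if $|u|\geq\omega^k$, and otherwise to the integer $i<k$ such that $\omega^i\leq|u|<\omega^{i+1}$. Identifying $stop$ with $k$, the product is the maximum and $i^\omega=\min(i+1,k)$.

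*The handshake $g_*$.* No automaton can count up to $\omega^\omega$, so for long games we let the players themselves agree on the end. Each move gets an extra bit, by which the player may place a *mark*. Within a step, Environment's mark comes before Controller's. A word $u$ is stopped if there is a limit $\lambda\leq|u|$ below which the marks of both players are cofinal.

In a word that is not stopped, the marks cannot alternate infinitely often between the players. So if there is any mark, exactly one player has a mark that no mark of the opponent follows. We call this player the *leader*.

For a word $u$ that is not stopped, $g_*(u)$ records the set of players who have marked and the leader, if any. This gives six values including $stop$, and $g_*(uv)$ is determined by $g_*(u)$ and $g_*(v)$. The word $uv$ is stopped iff $u$ or $v$ is. Finally, $e^\omega=stop$ if both players have marked in $e$, and $e^\omega=e$ otherwise. Hence $g_*$ is a referee.

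When forming $h^{g_*}$, we let $h$ ignore the marks. Being stopped, having marked and being the leader are first-order properties. By Lemma 5(II), the following therefore holds also for uncountable $u$: the second component of $h^{g_*}(u)$ is as just described, and the first is $h(u)$ if no proper prefix of $u$ is stopped.

*4.4. Optimal Upper Bounds*

**Theorem 3** *Let $h$ be an abstraction of height $d$, let $W\subseteq S$, and put $c=2d+14$. For every $\alpha\geq1$, the game $\mathcal G(\alpha,h^{-1}(W))$ is determined. Its winner can be computed from the code of $\alpha$ in time $m\cdot(|\Sigma|+|S|)^{\mathcal O(d^2)}$, where $m$ is the sum of the coefficients in the Cantor normal form of $\alpha$. For $\alpha=\omega^\gamma$ with $\gamma>c$, the winner depends only on whether $\alpha$ has countable cofinality.*

**Proof.** First let $\alpha=\omega^\gamma$. In each case below we choose an abstraction $h'$ and a set $W'$ of values. We apply Lemma 7 to $\mathcal D_{h'}$ with $F=\{q:val(q)\in W'\}$, and we show that the resulting player $A$ wins $\mathcal G(\alpha,h^{-1}(W))$.

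*Case 1: $\alpha$ has uncountable cofinality.* Take $h'=h$ and $W'=W$. The strategy of $A$ wins by (b).

*Case 2: $\gamma$ is finite.* Take $h'=h^{g_\gamma}$ and $W'=W\times\{stop\}$. A play $u$ of length $\alpha$ has value $\langle h(u),stop\rangle$. If $u$ is consistent with the strategy of $A$, prolong it consistently with that strategy. The value never changes again, so by (a) it is good for $A$.

*Case 3: $\alpha$ has countable cofinality and $\gamma>c$.* Take $h'=h^{g_*}$. Let $W'$ consist of the values $\langle s,stop\rangle$ with $s\in W$, and of the values of unstopped words whose leader is Controller. The height of $h'$ is at most $d+6$. So the priorities of $\mathcal D_{h'}$ are at most $c-1$, and (a) holds with $\omega^c$.

Fix any cofinal sequence of *ticks* $\beta_0<\beta_1<\cdots$ in $\alpha$. In the real game, $A$ follows the strategy for the marked game, pretends that the opponent marks exactly at the ticks, and keeps its own marks to itself. Let $u$ be the resulting marked play of length $\alpha$. Every proper prefix of $u$ contains only finitely many marks of the opponent, so none is stopped.

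For each $n$, property (a) gives a position $\xi\in(\beta_n,\beta_n+\omega^c]$ whose state is good for $A$. We have $\xi<\alpha$, because $\omega^c<\alpha$ and $\alpha$ is closed under addition. The prefix $u[0,\xi)$ is not stopped and contains the opponent's mark at $\beta_n$. Since its value is good for $A$, its leader is $A$. Thus $A$ has marked at some step $\geq\beta_n$.

The marks of both players are therefore cofinal in $\alpha$, and $h'(u)=\langle h(u),stop\rangle$. As in Case 2, this value is good for $A$.

*Cost.* The algorithm uses Case 2 only for $\gamma\leq c$. In all cases $h'$ then has height $\mathcal O(d)$ and $\mathcal O(d|S|)$ values, where $d\leq|S|$. So $\mathcal D_{h'}$ has $(|S|+1)^{\mathcal O(d)}$ states and $\mathcal O(d)$ priorities, and the parity game is solved in time $(|\Sigma|+|S|)^{\mathcal O(d^2)}$. The parity games of Cases 1 and 3 do not depend on $\gamma$, which proves the last assertion of the theorem.

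*Arbitrary $\alpha$.* Write $\alpha=\omega^{\gamma_1}+\cdots+\omega^{\gamma_m}$, repeating each term of the normal form according to its coefficient. Put $W_m=W$. Let $W_{i-1}$ be the set of $s\in S^1$ such that Controller wins the game of length $\omega^{\gamma_i}$ with target $\{t\in S:st\in W_i\}$.

Suppose that the first $i$ summands have been played and have produced the value $s$. By Lemma 5(III) and backward induction, Controller wins the rest of the game if $s\in W_i$, and Environment wins it otherwise. So Controller wins the whole game if $1\in W_0$, and Environment wins it if not. Computing $W_0$ requires solving $m(|S|+1)$ games of the kind treated above. $\square$

**Proof of Theorem 1.** Lemmas 1, 2 and 5 give an abstraction with $d=2^{\mathcal O(|\phi|)}$ and $|S|\leq2^{2^{\mathcal O(|\phi|)}}$, and a set $W$ such that $h^{-1}(W)$ is the class of all models of $\phi$. Since $m\leq2^{\mathcal O(\ell)}$, Theorem 3 and Lemma 6 yield (I)–(III).

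For (IV), use Case 2 when $\gamma$ is finite, and Case 1 or 3 otherwise. The strategy is computed by $\mathcal D_{h'}$. In Case 3, this automaton generates the marks of $A$ and reads the ticks as those of the opponent. $\square$

Every first-order sentence translates effectively into an ordinal automaton over countable words [3], and Lemma 5(II) applies to it. This gives the next result.

**Corollary 1** *Games with first-order winning conditions are determined for every ordinal length. The winner is computable from the sentence and the code of the length.*

The quantitative operators of the logic $\mathrm{LTL}(\omega^k)$ of [10] can be expressed with $\mathtt U$ and $\mathtt S$ (see [10, Sect. 4.5] and [11]). The number of subformulae grows polynomially if integers are written in unary, and at most exponentially if they are written in binary. Conversely, the operators $\mathtt X^1$ and $\mathtt U^\omega$ of $\mathrm{LTL}(\omega^k)$ express LTL on the first $\omega$ positions.

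**Corollary 2** *For every $k\geq1$, realizability for $\mathrm{LTL}(\omega^k)$ is* 2EXPTIME*-complete with unary integers, and is in* 3EXPTIME *with binary integers.*

*4.5. Long Games Are Needed*

The threshold in Theorem 1(III) is optimal up to the constant in the exponent.

**Proposition 1** *There are formulae $\phi_n$ of size $\mathcal O(n)$ such that, for every integer $k\geq1$, Controller wins $\mathcal G(\omega^k,\phi_n)$ iff $k\leq2^n$.*

The proof is in Appendix G.

## 5. Application: Control of Physical Systems

*5.1. The Control Problem*

Split the propositions into observable ones $\mathrm{AP}_E$, controllable ones $\mathrm{AP}_C$ and hidden ones $\mathrm{AP}_H$. A *plant* is an ordinal automaton $\mathcal S$ over $2^{\mathrm{AP}}$. A *controller* is a strategy that chooses the $\mathrm{AP}_C$-part of each letter from the $\mathrm{AP}_E$-parts of the letters up to and including the current one.

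*Control problem over a countable ordinal $\alpha$:*

**input:** a plant $\mathcal S$ and a formula $\phi$.

**question:** is there a controller such that every word of length $\alpha$ that is accepted by $\mathcal S$ and consistent with the controller is a model of $\phi$?

A plant may blank its observable propositions and ignore the controller outside selected positions, such as the multiples of $\omega^{k-1}$. Slow controllers in the style of [10] can be modelled in this way.

**Theorem 4** *For countable $\alpha$ with a code of length $\ell$, the control problem can be solved in time $2^{\mathcal O(\ell)}\cdot2^{(|\mathcal S|\cdot2^{|\phi|})^{\mathcal O(1)}}$.*

**Proof.** Form the product of $\mathcal S$ with the automaton for $\neg\phi$ given by Lemma 1, keeping their colours disjoint. Its limit transitions are the pairs $\langle P\cup P',\langle q,q'\rangle\rangle$, where $\langle P,q\rangle$ and $\langle P',q'\rangle$ are limit transitions of the two factors. Erase the hidden propositions from its letters.

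The resulting automaton $\mathcal B$ has size $(|\mathcal S|\cdot2^{|\phi|})^{\mathcal O(1)}$. It accepts exactly the visible parts of the behaviours of $\mathcal S$ that violate $\phi$. So the correct controllers are the winning strategies of Controller in the game of length $\alpha$ whose winning condition is the complement of $\mathrm L(\mathcal B)$. Apply Lemma 2 to $\mathcal B$, and then apply Theorem 3 to the target $S\setminus W$. $\square$

For $\alpha=\omega^\gamma$, the proof also produces a finite-state controller, with the same proviso on ticks as in Theorem 1(IV).

*5.2. Example*

Suppose that the controller must lift a ball again and again, but that its own lifts must not accumulate before the end:
$$\phi=\mathtt G(\top\mathtt U\,\mathit{lift})\wedge\mathtt G\neg\mathtt L\,\mathit{lift}.$$
This formula says that the lifts form a cofinal $\omega$-sequence. It is realizable over a limit ordinal $\alpha$ iff $\alpha$ has countable cofinality. Hence the two cases of Theorem 1(III) can have different winners.

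Over $\omega^\omega$, a finite-state controller without ticks would define a cofinal $\omega$-sequence in monadic second-order logic. Rabinovich and Shomrat [19] proved this impossible. With ticks, the controller simply lifts the ball at each tick.

## 6. Concluding Remarks

Temporal synthesis has the same complexity over every infinite ordinal. Two facts explain this. The value of a word at a limit can be predicted with a number of registers linear in the height of the abstraction. And a player who can always answer a handshake can answer it within a bounded delay, so that all sufficiently long games reduce to two finite parity games, one for each kind of cofinality.

Several questions remain. We have not optimized the polynomial in the exponent of Theorem 2, and we do not know whether passing limits costs more than determinization over $\omega$. For $\mathrm{LTL}(\omega^k)$ with binary integers we have proved only the upper bound of Corollary 2. Finally, Theorem 4 is confined to countable ordinals, because hiding propositions leads outside first-order logic and Lemma 5(II) no longer applies.

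## Appendix A: Proof of Lemma 2

**The abstraction.** The *colours of a path* $r$ on $u$ are those of the states $r(\beta)$ with $\beta<|u|$. Let $\mathcal P$ consist of $B$ and of the left-hand sides of the limit transitions. Let $P\in\mathcal P$ and $b\in B$. We write $p\to_Pq$ if $u$ has a path from $p$ to $q$ whose colours all lie in $P$. We write $p\to_{P,b}q$ if some such path has $b$ among its colours.

Let $V=Q\times\mathcal P\times B\times\{0,1\}$ and $N=|V|$, so that $N$ is polynomial in $|\mathcal A|$. Let $h(u)$ be the binary relation on $V$ that consists of the following pairs:

- from $\langle p,P,b,i\rangle$ to $\langle q,P,b,i\rangle$, if $p\to_Pq$;
- from $\langle p,P,b,0\rangle$ to $\langle q,P,b,1\rangle$, if $p\to_{P,b}q$.

The paths on $uv$ are the concatenations of paths on $u$ with paths on $v$. Hence $h(uv)=h(u)h(v)$ under composition of relations. The word $u$ is accepted iff $p\to_Bq$ for some $p\in I$ and $q\in F$, and this defines $W$.

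Let $w=u_0u_1\cdots$, where all the $u_i$ have the idempotent value $e$. We claim that $p\to_Pq$ holds for $w$ iff there are a state $p'$ and a limit transition $\langle P',q\rangle$ with $P'\subseteq P$ such that, in $e$,
$$p\to_Pp',\qquad p'\to_{P'}p',\qquad p'\to_{P',b'}p'\ \text{ for all }b'\in P'.$$
We also claim that $p\to_{P,b}q$ holds for $w$ iff, in addition, the first condition can be strengthened to $p\to_{P,b}p'$.

Given a path on $w$, let $P'$ be its set of cofinal colours, and let $p'$ be a state that occurs at infinitely many boundaries between the $u_i$. Every nonempty finite concatenation of consecutive $u_i$ has value $e$. So sufficiently late and sufficiently distant occurrences of $p'$ witness the conditions.

Conversely, suppose the conditions hold. Go from $p$ to $p'$ on $u_0$. Then loop on $p'$ within $P'$ on each later $u_i$, taking the colours $b'\in P'$ in turn. The set of cofinal colours is exactly $P'$, so the path may end in $q$.

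Thus $h(w)$ depends only on $e$, and it is computable from $e$ in polynomial time. We call it $e^\omega$. There are at most $2^{N^2}$ values, and they are computed by closure.

**The height.** Jecker [13] proves the optimal bound on chains of idempotent relations. We include a short proof of the bound $N^2+1$.

Let $e_1>\cdots>e_j$ be idempotent relations on $V$, and let $e_0$ be the identity relation. Then $e_ie_{i+1}=e_{i+1}=e_{i+1}e_i$ for all $i<j$. Put $V_0=V$ and $V_{i+1}=\{x\in V_i:\langle x,x\rangle\in e_{i+1}\}$. Let $\iota_i$ be the identity relation on $V_i$.

We first show that $e_i=e_i\iota_ie_i$. This is clear for $i=0$. If it holds for $i$, then
$$e_{i+1}=e_{i+1}e_ie_{i+1}=e_{i+1}e_i\iota_ie_ie_{i+1}=e_{i+1}\iota_ie_{i+1}.$$
By iterating this equation, every pair in $e_{i+1}$ is joined by an $e_{i+1}$-path with $N+1$ inner vertices, all in $V_i$. Some inner vertex repeats, and it belongs to $V_{i+1}$ because $e_{i+1}$ is transitive. So $e_{i+1}\subseteq e_{i+1}\iota_{i+1}e_{i+1}$. The reverse inclusion follows from idempotence.

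For $i\geq1$, put
$$Z_i=\{\langle x,y\rangle\in V_i^2:x=y\text{ or }\langle x,y\rangle\notin e_i\}.$$
If $x\in V_{i+1}$ and $\langle x,y\rangle\in e_i$, then $\langle x,y\rangle\in e_{i+1}e_i=e_{i+1}$. Hence $Z_{i+1}\subseteq Z_i$.

Suppose that $Z_{i+1}=Z_i$. Then $V_{i+1}=V_i$ and $\iota_ie_{i+1}\iota_i=\iota_ie_i\iota_i$. It follows that
$$e_{i+1}=e_i\iota_i(e_ie_{i+1}e_i)\iota_ie_i=e_i\iota_ie_{i+1}\iota_ie_i=e_i\iota_ie_i\iota_ie_i=e_i,$$
a contradiction. So the sets $Z_i$ decrease strictly, and $j\leq N^2+1$. $\square$

## Appendix B: Proof of Lemma 3

We use the *stability* of finite semigroups [16]: if $s\mathrel{\mathcal J}t$ and $s\leq_{\mathcal R}t$, then $s\mathrel{\mathcal R}t$, and likewise for $\mathcal L$.

**Lemma B.1** *If $f$ is idempotent, $f\leq_{\mathcal J}t$ and $dp(t)\geq dp(f)$, then $t\mathrel{\mathcal J}f$.*

**Proof.** We have $dp(t)=dp(f)=k$ for some $k\geq1$. Take a chain $e_1>\cdots>e_k=e$ with $t\leq_{\mathcal J}e$. Write $f=xey$ with $x,y\in S^1$, and put $f'=eyfxe$. Then $f'$ is idempotent, $ef'e=f'$ and $xf'y=f$. In particular $f'\mathrel{\mathcal J}f$.

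If $f'\neq e$, the chain extends by $f'$ and gives $dp(f)>k$, which is false. So $e=f'$. Then $f\leq_{\mathcal J}t\leq_{\mathcal J}e\mathrel{\mathcal J}f$. $\square$

**Lemma B.2** *If $f$ is idempotent, $sf=s$, $s\mathrel{\mathcal J}f$ and $t\mathrel{\mathcal R}s$, then $sf^\omega=t^\infty$.*

**Proof.** By stability, $f=zs$ for some $z\in S^1$. Since $szs=sf=s$, the element $sz$ is an idempotent $\mathcal R$-equivalent to $s$. Hence $t^\infty=e^\omega$ for some idempotent $e$ with $e\mathrel{\mathcal R}s$.

Then $es=s$, and $e=sy_0$ for some $y_0\in S^1$. Put $y=fy_0e\in S$. We get
$$sy=sy_0e=e,\qquad ys=fy_0s=zsy_0s=zes=zs=f.$$
Take words $u_s$ and $u_y$ with values $s$ and $y$. The word $u_su_yu_su_y\cdots$ has value $e^\omega$ when it is cut into blocks $u_su_y$. It has value $sf^\omega$ when it is cut into $u_s$ followed by blocks $u_yu_s$. $\square$

We now prove Lemma 3. Take a cofinal sequence $\gamma_0<\gamma_1<\cdots$ in $\lambda$ such that all the factors $u[\gamma_m,\gamma_n)$ with $m<n$ have the same idempotent value $f$. These are factors of proper prefixes of $u$, so $dp(f)\leq j$. Put $\beta_0=\gamma_0$.

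Let $\beta$, $\beta'$ and $t$ be as in the statement. Choose $n$ with $\gamma_n\geq\beta'$, and put $s=h(u[\beta,\gamma_{n+1}))$. Then $sf=s$ and $s\leq_{\mathcal R}t$. Also $f\leq_{\mathcal J}s$, because $u[\beta,\gamma_{n+1})$ is a factor of $u[\gamma_0,\gamma_{n+1})$.

So $f\leq_{\mathcal J}s\leq_{\mathcal J}t$ and $dp(t)\geq j\geq dp(f)$. By Lemma B.1, the elements $f$, $s$ and $t$ are $\mathcal J$-equivalent. By stability, $s\mathrel{\mathcal R}t$. Lemma B.2 now gives $h(u[\beta,\lambda))=sf^\omega=t^\infty$. $\square$

## Appendix C: Proof of Lemma 4

The bound on the number of states is immediate. States of odd priority arise only from the first clause of $fc$, and they are idle. The forecast of a state of priority $2j$ has priority at least $2j+1$. This proves (F1).

Fix a countable word $u$. We construct its run $r(\beta)=\langle\bar x(\beta),p(\beta),v(\beta)\rangle$ by recursion on $\beta$. For $j\leq d+1$, let $K_j$ consist of $0$ and of the positions whose state has level at least $j$. Thus $K_0$ contains every position, and $K_{d+1}=\{0\}$.

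Since $fc$ never lowers the level, each $K_j$ is closed under suprema within the part of the run already built. So we can define $\kappa_j(\beta)=\max(K_j\cap[0,\beta])$. We maintain two invariants.

**(I1)** For all $j\leq d$, we have $x_j(\beta)=h(u[\kappa_{j+1}(\beta),\kappa_j(\beta)))$, and this element has depth at most $j$.

**(I2)** If $\beta>0$ and $p(\beta)=2j$, then $K_j\cap[0,\beta)$ has a largest element $\gamma$, the element $t=h(u[\gamma,\beta))$ has depth at least $j$, and $v(\beta)=h(u[\kappa_{j+1}(\beta),\gamma))\,t^\infty$.

Both invariants hold at $0$. Since $\kappa_0(\beta)=\beta$ and $\kappa_{d+1}(\beta)=0$, invariant (I1) gives $val(r(\beta))=h(u[0,\beta))$, as required.

**Calls to $add$.** A call $add(\bar x,j,t)$ made in order to compute $r(\beta)$ is *proper* if:

- $K_j\cap[0,\beta)$ has a largest element $\gamma$;
- $t=h(u[\gamma,\beta))$ and $dp(t)\geq j$;
- $x_i=1$ for $i<j$, and $x_i=x_i(\gamma)$ for $i\geq j$.

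We show that a proper call establishes (I1) and (I2) at $\beta$. Put $\gamma'=\kappa_{j+1}(\gamma)$. By (I1) at $\gamma$, we have $x_jt=h(u[\gamma',\beta))$.

If $dp(x_jt)\leq j$, then $\beta$ receives level $j$. So $\kappa_i(\beta)=\beta$ for $i\leq j$, and $\kappa_i(\beta)=\kappa_i(\gamma)$ for $i>j$. Both invariants follow.

Otherwise, $\gamma'$ is the largest element of $K_{j+1}\cap[0,\beta)$, the element $x_jt$ has depth at least $j+1$, and $x_i(\gamma)=x_i(\gamma')$ for $i>j$ by (I1). So the recursive call is proper.

**Successor positions.** The call $add(\bar x(\beta),0,h(u(\beta)))$ that computes $r(\beta+1)$ is proper, with $\gamma=\beta$.

**Limit positions.** Suppose that the run is built below a limit $\lambda$. Let $j$ be the level of the dominant priority. The set $K_{j+1}\cap[0,\lambda)$ is bounded below $\lambda$ and closed, so it has a largest element $\kappa$. Put $w=u[\kappa,\lambda)$.

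By (I1), the registers $x_i$ with $i>j$ are constant on $[\kappa,\lambda)$. For $\beta\in K_j\cap(\kappa,\lambda)$, the prefix $u[\kappa,\beta)$ of $w$ has value $x_j(\beta)$, of depth at most $j$. These positions $\beta$ are cofinal in $\lambda$, so every proper prefix of $w$ has depth at most $j$.

Lemma 3, applied to $w$, gives a position $\beta_0\in[\kappa,\lambda)$. We may increase it so that $\beta_0\in K_j$. We show by induction on $\beta$ that
$$v(\beta)=h(w)\qquad\text{for all }\beta\in K_j\cap(\beta_0,\lambda).$$

- Suppose that $p(\beta)=2j$, and take $\gamma$ and $t$ from (I2). Then $\gamma\geq\beta_0$, so $t^\infty=h(u[\gamma,\lambda))$ by Lemma 3. Hence $v(\beta)=h(u[\kappa,\gamma))\,h(u[\gamma,\lambda))=h(w)$.
- Suppose that $p(\beta)=2j+1$. Then $\beta$ is a limit, and $r(\beta)$ is obtained by the first clause of $fc$ from a state $r(\beta')$ with $\beta'\in K_j\cap(\beta_0,\beta)$. Hence $v(\beta)=v(\beta')=h(w)$.

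The forecast of a state of level $j$ depends only on $j$, on $v$ and on the registers above $j$. So all late states of level $j$ have the same forecast, which we take as $r(\lambda)$. This is what (F2) requires.

It remains to check the invariants at $\lambda$. If $dp(h(w))\leq j$, then $r(\lambda)$ has priority $2j+1$, its register $j$ contains $h(u[\kappa,\lambda))$, and its lower registers contain $1$. So (I1) holds, and (I2) is vacuous. Otherwise $r(\lambda)$ is computed by the call $add(\bar x',j+1,h(w))$, which is proper with $\gamma=\kappa$. $\square$

## Appendix D: Proof of Lemma 5

For an ordinal labelled by letters and states, the conditions that define a run at $0$, at successors and at limits are first-order. A countable elementary substructure of a labelled ordinal is isomorphic to a labelled countable ordinal.

**(I)** Suppose that the construction of the run fails for the first time at $\lambda$. Then $\lambda$ is a limit. The labelled ordinal $\lambda$ has no last element and obeys the run conditions at all its positions, but its late states of dominant priority do not share a forecast. These are first-order properties, so a countable labelled ordinal has them too. By uniqueness of runs, this contradicts (F2).

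**(II)** A countable elementary substructure of a counterexample is a countable word labelled with its own runs. It is again a counterexample.

**(III)** Label $|uv|+1$ with the letters of $uv$, the position $|u|$, the run on $uv$, and the run on $v$ started at position $|u|$. The equation $h(uv)=h(u)h(v)$ is a first-order statement about the states at position $|u|$ and at the last position. By Lemma 4 it holds in all countable structures of this form. We conclude as in (II). $\square$

## Appendix E: Proof of Lemma 7

**The parity game.** Edges carry ranks, which are $0$ unless stated otherwise. Controller wins an infinite play if the largest rank seen infinitely often is even. For each state $q$, of priority $p$, the game has the following vertices.

- A vertex $q^{in}$. If $q$ is idle, its only edge leads to $q^{out}$, with rank $2p$ if $q\in F$ and rank $2p+1$ otherwise. If $q$ is not idle, Controller either *refuses* the forecast and moves to $q^{out}$ with rank $2p+1$, or *accepts* it and moves to $q^{yes}$.
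- For non-idle $q$, a vertex $q^{yes}$. Here Environment either *continues* to $q^{out}$ with rank $2p$, or *jumps* to $fc(q)^{in}$.
- A vertex $q^{out}$, where Environment chooses $a\in\Sigma_E$ and moves to $\langle q,a\rangle$.
- Vertices $\langle q,a\rangle$, where Controller chooses $b\in\Sigma_C$ and moves to $\delta(q,\langle a,b\rangle)^{in}$.

Let $A$ be the winner from $q_0^{in}$, and let $\sigma$ be a positional winning strategy. In the transfinite game, $A$ chooses letters as $\sigma$ does at $q^{out}$ or at $\langle q,a\rangle$, where $q$ is the current state.

Let $H$ be the graph of the vertices and edges that can be reached from $q_0^{in}$ when $A$ follows $\sigma$. A closed walk in $H$ can be repeated forever. Hence **the largest rank on every closed walk in $H$ has the parity of $A$**.

**Passages.** Let $q^{in}\in H$. Call $q$ *open* if $H$ contains the path $q^{in}\to q^{yes}\to fc(q)^{in}$. We fix a path in $H$ from $q^{in}$ to $q^{out}$, of one or two edges, and call it the *passage* of $q$. Its rank, meaning the rank of its last edge, is $2pr(q)$ or $2pr(q)+1$. We choose it so that:

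**(P1)** if $q$ is idle, the rank has the parity of $A$ iff $q$ is good for $A$;

**(P2)** if $q$ is neither idle nor open, the rank has the parity of the opponent.

Property (P1) holds by construction. For (P2), suppose first that $A$ is Controller. As $q$ is not open, $\sigma$ refuses, and the rank is odd. Suppose next that $A$ is Environment. As $q$ is not open, $\sigma$ continues at $q^{yes}$. We take the passage through $q^{yes}$, whose rank is even.

Now let $r$ be the run on a play consistent with the strategy of $A$. It exists by Lemma 5(I).

**Lemma E.1** *For all positions $\beta\leq\gamma$, the graph $H$ contains a path from $r(\beta)^{in}$ to $r(\gamma)^{in}$ whose edges of nonzero rank all lie on passages of states $r(\xi)$ with $\beta\leq\xi<\gamma$.*

**Proof.** We use induction on $\gamma$. The case $\beta=0$ shows that $r(\gamma)^{in}\in H$, and this settles the case $\beta=\gamma$. So let $\beta<\gamma$.

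If $\gamma=\xi+1$, extend the path to $r(\xi)^{in}$ by the passage of $r(\xi)$ and the two moves of step $\xi$.

Let $\gamma$ be a limit, with dominant priority $p$. Choose $\beta_0\in[\beta,\gamma)$ such that, on $[\beta_0,\gamma)$, all priorities are at most $p$ and all states of priority $p$ have forecast $r(\gamma)$. Consider the states $r(\xi)$ of priority $p$ in this interval. If one of them is idle, it equals $r(\gamma)$, and the path to $r(\xi)^{in}$ suffices. If one of them is open, extend the path to $r(\xi)^{in}$ by the jump.

Suppose that none is idle or open. One of them occurs at two positions $\xi<\xi'$ of the interval. Follow its passage, the two moves of step $\xi$, and the path from $r(\xi+1)^{in}$ to $r(\xi')^{in}$ given by the induction hypothesis. This is a closed walk. Its largest rank is that of the passage of a state of priority $p$ from the interval. By (P2), this rank has the parity of the opponent, a contradiction. $\square$

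**Calm limits.** Let $\lambda$ be a limit with dominant priority $p$. By (F1), there are two possibilities. Either $pr(r(\lambda))>p$, or $r(\lambda)$ is idle and is the only late state of priority $p$. In the second case we call $\lambda$ *calm*.

If $\lambda$ is calm, take two sufficiently late occurrences of $r(\lambda)$ below $\lambda$. As in the proof above, they give a closed walk whose largest rank is that of the passage of $r(\lambda)$. By (P1), the state $r(\lambda)$ is good for $A$. It therefore suffices to find calm limits.

**Proof of (a).** Suppose that $(\beta,\beta+\omega^{D+1}]$ contains no calm limit. We show by induction on $k$ that $pr(r(\beta'+\omega^k))\geq k$ whenever $\beta\leq\beta'$ and $\beta'+\omega^k\leq\beta+\omega^{D+1}$. This is trivial for $k=0$.

Below $\beta'+\omega^{k+1}$, the positions $\beta'+\omega^k\times n$ with $n\geq1$ are cofinal and have priority at least $k$. So the dominant priority is at least $k$. Since the limit is not calm, its own priority is at least $k+1$. For $k=D+1$ we obtain a priority above $D$, which is absurd.

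**Proof of (b).** Let $\lambda$ have uncountable cofinality and dominant priority $p$. Choose $\beta_0<\lambda$ such that, on $[\beta_0,\lambda)$, all priorities are at most $p$ and all states of priority $p$ have forecast $r(\lambda)$.

Let $\mu$ be the supremum of an increasing $\omega$-sequence of positions of priority $p$ in this interval. Then $\mu<\lambda$, and the dominant priority at $\mu$ is $p$. So $r(\mu)=r(\lambda)$. Since $pr(r(\mu))\leq p$, the limit $\lambda$ is calm. $\square$

## Appendix F: Proof of Lemma 8

On $S\times T$, define
$$\langle s,t\rangle\langle s',t'\rangle=\begin{cases}\langle s,t\rangle&\text{if }t=stop,\\ \langle ss',tt'\rangle&\text{otherwise.}\end{cases}$$
If $u$ is stopped, then $u$ and $uv$ have the same shortest stopped prefix. If $u$ is not stopped, then a prefix $uv'$ of $uv$ is stopped iff $v'$ is. Hence $h^g(uv)=h^g(u)h^g(v)$. In particular, the product is associative on the set of values.

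Let all the words $u_i$ have the idempotent value $\langle e,f\rangle$. If $f=stop$, then $u_0u_1\cdots$ has the same value. Otherwise $e$ and $f$ are idempotent, and no proper prefix of $u_0u_1\cdots$ is stopped, so its value is $\langle e^\omega,f^\omega\rangle$. Thus $h^g$ is an abstraction.

In a chain of idempotents, a left zero can only be the last element. Along the rest of the chain, both components decrease weakly, and at each step at least one of them decreases strictly. So the chain has at most $d+|T|$ elements. $\square$

## Appendix G: Proof of Proposition 1

Controller owns propositions $b_0,\ldots,b_{n-1}$, which write a number $\nu(\beta)<2^n$ at each position $\beta$. Environment owns one proposition $m$. Call a limit position $\lambda$ *faulty* if $\nu(\beta)\geq\nu(\lambda)$ for cofinally many $\beta<\lambda$.

The formula $b_i'=(\neg\mathtt Xm)\mathtt U(\mathtt Xm\wedge b_i)$ reads bit $i$ at the next position where $\mathtt Xm$ holds. Let $ge$ be a Boolean combination, with $\mathcal O(n)$ subformulae, which says that the number written by the $b_i$ is at least the number written by the $b_i'$. Put
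$$\phi_n=\neg\mathtt F\big(\mathtt Xm\wedge\neg(\top\mathtt S\,\mathtt Xm)\wedge\mathtt L\,ge\big).$$
This formula fails exactly when there is a first position satisfying $\mathtt Xm$ and that position is a faulty limit.

For $\beta>0$, let $tail(\beta)$ be the last exponent in the Cantor normal form of $\beta$, and put $tail(0)=0$. If $k\leq2^n$, Controller plays $\nu(\beta)=tail(\beta)$. Below a limit $\lambda$, all late positions have a smaller tail than $\lambda$. So no limit is faulty, and Controller wins.

Let $k>2^n$. Environment waits for the first faulty limit $\lambda$, and plays $m$ at step $\lambda+1$ only. It remains to show that a faulty limit must occur. Suppose that none does. Then $\nu(\beta)\geq tail(\beta)$ for all $\beta$, by induction on $tail(\beta)$, because a position of tail $j+1$ is a limit of positions of tail $j$. At $\beta=\omega^{2^n}<\omega^k$ this gives $\nu(\beta)\geq2^n$, which is impossible. So Environment wins. $\square$
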